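\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\cp{\mathbb{C}P^{n-1}}
\def\SU{\mathrm{SU}}
\def\ri{\mathrm{i}}
\def\rd{\mathrm{d}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Aut{\operatorname{Aut}}
\def\red{\mathrm{red}}
\def\reg{\mathrm{reg}}

\begin{document}

\begin{center}
{\Large\bf Classification of the compact forms of the\\[2pt]
trigonometric Ruijsenaars--Schneider system}
\end{center}
\begin{center}
Claude\\
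Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Reduction of the quasi-Hamiltonian double of $\SU(n)$ gives a compact form of the trigonometric
Ruijsenaars--Schneider system for every coupling $0<y<\pi$ such that $y/\pi$ is not in the Farey sequence
of order $n$. Feh\'er and Kluck found the couplings, called type (i), for which the action variables are
smooth, and showed that the phase space is then $\cp$. Here the phase spaces are classified for all couplings.
Two phase spaces of the remaining type (ii) are homeomorphic if and only if their couplings
lie in the same Farey interval, up to $y\mapsto\pi-y$. For odd $n$ this is also the criterion for homotopy
equivalence. No type (ii) phase space is homotopy equivalent to a toric manifold, and as a symplectic manifold
each of them determines $\sin y$. We further prove that Hamiltonians with different values of $\sin y$
are never related by a symplectomorphism, even on $\cp$.
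The main tool is a finite formula for the characteristic numbers of the phase spaces.
\end{abstract}

\section{Introduction}

Among the integrable many-body systems of Ruijsenaars and Schneider \cite{RS}, the trigonometric RS system
has a real form with compact phase space. It was constructed on $\cp$ by Ruijsenaars \cite{R}
for couplings $0<y<\pi/n$, derived by reduction by Feh\'er and Klim\v c\'\i k \cite{FKlim},
and extended to all generic couplings by Feh\'er and Kluck \cite{FK}.
The present work takes up the last of these papers. We determine which of the resulting phase spaces
coincide, as topological manifolds and as symplectic manifolds.

Let us recall the construction. Put $G:=\SU(n)$ with $n\geq 2$, and equip $G\times G=\{(A,B)\}$ with the
conjugation action, the moment map $\mu(A,B)=ABA^{-1}B^{-1}$ and the 2-form
\begin{equation}\label{form}
\lambda\left(\langle A^{-1}\rd A\stackrel{\wedge}{,}\rd BB^{-1}\rangle
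+\langle \rd AA^{-1}\stackrel{\wedge}{,}B^{-1}\rd B\rangle
-\langle (AB)^{-1}\rd(AB)\stackrel{\wedge}{,}(BA)^{-1}\rd(BA)\rangle\right),
\end{equation}
where $\langle X,Y\rangle=-\frac12\tr(XY)$ and $\lambda>0$. This is a quasi-Hamiltonian space \cite{AMM}.
Write $P(g):=\mu^{-1}(g)/G_g$ for its reductions, and set
\begin{equation}
P_y:=P(\mu_0(y)),\qquad
\mu_0(y):=\diag(e^{2\ri y},\dots,e^{2\ri y},e^{-2(n-1)\ri y}),\qquad t:=y/\pi\in(0,1).
\end{equation}
We always assume that $jt\notin\bZ$ for $j=1,\dots,n$. Thus $t$ lies in an open interval between
consecutive members of the Farey sequence of order $n$, and we call these intervals \emph{chambers}.
Then $P_y$ is a compact connected manifold of dimension $2(n-1)$ with a symplectic form $\omega^\lambda_\red$,
and $\Re\tr A$ descends to the RS Hamiltonian $H_y$.

The coupling is of \emph{type (i)} if $A$ and $B$ have simple spectrum everywhere on $\mu^{-1}(\mu_0(y))$,
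and of \emph{type (ii)} otherwise. The main result of \cite{FK} (Theorems 12 and 13 there, put in Farey
terms in \cite{FD}) says that type (i) occurs exactly when the chamber has an endpoint $p/n$ with $\gcd(p,n)=1$,
and that $P_y$ is then a projective space. Feh\'er and G\"orbe \cite{FG} computed the scale of its
Fubini--Study form:
\begin{equation}\label{typei}
(P_y,\omega^\lambda_\red)\simeq(\cp,\ \lambda|ny-p\pi|\,\omega_{\mathrm{FS}}).
\end{equation}
Most chambers are of type (ii), however. For these, Feh\'er and Dullin \cite{FD} recently described the fibres
of the action map. As far as we know, it has not been decided how many different manifolds $P_y$ occur.
One may also regard $P_y$ as a moduli space of parabolic bundles on an elliptic curve \cite{MS}.
Betti numbers of such spaces and of their relatives can be computed by algebraic methods \cite{Ho,LN},
but we shall not use this description.

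Our results are as follows. Let $y$ and $y'$ be two couplings, not both of type (i).
\begin{itemize}
\item $P_y$ and $P_{y'}$ are homeomorphic, or diffeomorphic, if and only if $t'$ or $1-t'$ lies in the chamber
of $t$ (Theorem \ref{homeo}). For odd $n$, homotopy equivalence already forces this (Theorem \ref{homotopy}).
\item $(P_y,\omega_\red^\lambda)$ and $(P_{y'},\omega_\red^{\lambda'})$ are symplectomorphic if and only if
$\lambda'=\lambda$ and $y'\in\{y,\pi-y\}$ (Theorem \ref{symp}).
\end{itemize}
Together with \eqref{typei}, this classifies the phase spaces over the whole range of the coupling.
We also show that a type (ii) space admits no toric structure whatsoever (Corollary \ref{nontoric}).
Finally, it was asked at the end of Section 4 of \cite{FK} whether a symplectomorphism of $\cp$ can carry
$H_y$ into $H_{y'}$. Theorem \ref{ham} shows that this happens only in the obvious cases.

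In Section 2 we compute $H^2(P_y;\bZ)$ and the characteristic numbers of $P_y$.
The latter are obtained by differentiating Witten's volume formula, a method that goes back to
\cite{W,Liu} and is developed in general in \cite{M}. What is special here is that the answer is a finite sum
from which the arithmetic of $t$ can be read off. Section 3 contains the classification, whose key step is
that the Pontryagin classes single out the derivative of the symplectic class with respect to $y$.
The Hamiltonians are compared in Section 4, and open questions are listed in Section 5.
Two calculations are placed in appendices.

\section{Topology of the reduced phase space for generic coupling}

Throughout, $\{x\}$ is the fractional part of $x$, and
\begin{equation}
k_j:=\lfloor jt\rfloor,\qquad k:=k_n,\qquad P:=P_y,\qquad \omega:=\omega^\lambda_\red/(2\pi^2\lambda).
\end{equation}
The integers $k_1,\dots,k_n$ determine the chamber, and conversely.

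\subsection{Recall of the torus action and the dependence on $y$}

The conjugacy classes of $G$ are labelled by the alcove
$\cA=\{\xi\in\bR^n_{\geq0}\mid\sum_l\xi_l=\pi\}$, where the $2\xi_l$ are the angles between consecutive eigenvalues.
Indices are read modulo $n$, the interior of $\cA$ is denoted by $\cA^\reg$, and we put $\zeta:=\xi/\pi$.
The classes of $A$ and $B$ define maps $\hat\alpha,\hat\beta\colon P\to\cA$.
We need the following facts from Sections 2 and 3 of \cite{FK}.

Both maps have the same image $\cA_y$. It is the $(n-1)$-dimensional polytope given by
\begin{equation}\label{polytope}
f_l^-:=t-(\zeta_l+\dots+\zeta_{l+k-1})\geq0,\qquad f_l^+:=\zeta_l+\dots+\zeta_{l+k}-t\geq0,\qquad l=1,\dots,n.
\end{equation}
On $\hat\beta^{-1}(\cA^\reg)$ the diagonal torus $\bT<G$ acts with moment map $\lambda\hat\beta$: the element $\varrho$
sends $(A,B)$ to $(Ag^{-1}\varrho g,B)$, where $g$ diagonalizes $B$ with its eigenvalues in the standard order.
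This action is transitive on the fibres of $\hat\beta$. The stabilizer is trivial over the interior of $\cA_y$,
has positive dimension over the boundary, and is a circle if exactly one of the functions
\eqref{polytope} vanishes \cite[Lemma 3]{FK}. The preimage $P^+$ of the interior has Darboux coordinates in which
\begin{equation}\label{darboux}
\omega=\sum_{l=1}^{n-1}\rd\phi_l\wedge\rd\zeta_l,\qquad \phi_l\in\bR/\bZ .
\end{equation}
In other words, $\omega$ belongs to the scalar product for which the coroots have squared length $2$.
The duality map $(A,B)\mapsto(B^{-1},BAB^{-1})$ induces a diffeomorphism of $P$.
We also use the main theorem of \cite{FD}: in the type (ii) cases every fibre of $\hat\beta$ is an isotropic
submanifold, and so has dimension at most $n-1$.

Complex conjugation of $A$ and $B$ preserves \eqref{form} and $\Re\tr A$. It therefore gives an
isomorphism\footnote{This map is called anti-symplectic in \cite{FK}. It is the exchange of $A$ and $B$ that
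reverses the sign of \eqref{form}. Composing the two shows that the sign of $\lambda$ does not matter for the phase space.}
\begin{equation}\label{refl}
(P_y,\omega_\red^\lambda,H_y)\simeq(P_{\pi-y},\omega_\red^\lambda,H_{\pi-y}),
\end{equation}
which we call the \emph{reflection}.

The group $K:=G_{\mu_0(y)}/\bZ_n\simeq\mathrm U(n-1)$ acts freely on $Z:=\mu^{-1}(\mu_0(y))$, and $\mu_0(y)$ is a regular
value of $\mu$. By Ehresmann's theorem, all $P_y$ in one chamber are diffeomorphic, and we identify their
cohomology rings. The Lie algebra of $G$ splits under $K$ as $\mathfrak g=\mathfrak k\oplus\bC^{n-1}$.
Let $U:=Z\times_K\bC^{n-1}$, and let $\gamma_1,\dots,\gamma_{n-1}$ be the Chern roots of this bundle.

\begin{lemma}\label{stable}
As real vector bundles, $TP$ and $U$ are stably isomorphic. In particular, they have the same
Pontryagin and Stiefel--Whitney classes.
\end{lemma}
\begin{proof}
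Write $[V]:=Z\times_KV$. Left translation identifies $T(G\times G)$ equivariantly with the trivial bundle with fibre
$\mathfrak g\oplus\mathfrak g$. The normal bundle of $Z$ has fibre $\mathfrak g$, by means of $\rd\mu$, and the vertical bundle
of $Z\to P$ has fibre $\mathfrak k$. Hence
$TP\oplus[\mathfrak k]\oplus[\mathfrak g]\simeq[\mathfrak g]\oplus[\mathfrak g]\simeq U\oplus[\mathfrak k]\oplus[\mathfrak g]$.
\end{proof}

For $u\in\bR^{n-1}$ put $g(u):=\diag(e^{2\pi\ri u_1},\dots,e^{2\pi\ri u_n})$ with $u_n:=-u_1-\dots-u_{n-1}$, so that
$\mu_0(y)=g(t,\dots,t)$. By the cross-section theorem \cite{AMM}, the reductions near $\mu_0(y)$ are those of an
ordinary Hamiltonian $K$-space near the value zero. The usual normal form \cite{GLS} therefore applies.
For $u_i=t+v_i$ with small $v_1>\dots>v_{n-1}$, the space $P(g(u))$ is the bundle of complete flags in $U$, and its
symplectic class is
\begin{equation}\label{DH}
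[\omega]+v_1\gamma_1+\dots+v_{n-1}\gamma_{n-1}.
\end{equation}
(We replace $U$ by its dual if sign conventions require it.) For equal $v_i$, the same expression gives the
symplectic class of $P$ at the shifted coupling. Thus on each chamber
\begin{equation}\label{ThetaD}
[\omega]=\Theta+tD,\qquad D:=c_1(U),
\end{equation}
with a constant class $\Theta\in H^2(P;\bR)$. We write $(m,d)$ for the class $m\Theta+dD$.
Note that the reflection changes the sign of $D$.

\subsection{The second cohomology group in the type (ii) cases}

The next statement is what the theory of parabolic bundles leads one to expect. We prove it directly from
the torus action and the duality. Step 3 is an elementary counterpart of a theorem of Harder and
Narasimhan \cite{HN} on the action of torsion line bundles.

\begin{proposition}\label{H2}
In the type (ii) cases, $H^2(P;\bZ)$ is free of rank two with basis $\Theta,D$.
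\end{proposition}
\begin{proof}
\emph{Step 1: the facets.} Here $1\leq k\leq n-2$, and the $2n$ hyperplanes $f_l^\pm=0$ are distinct because
$t\neq1/2$. We claim that each of them gives a facet. Otherwise, by cyclic symmetry, $\cA_y$ is cut out by the
sums of $p$ consecutive $\zeta_l$ alone, with $p=k$ or $p=k+1$. Boundedness forces $\gcd(p,n)=1$, since a vector with period
$\gcd(p,n)$ and sum zero changes none of these sums. By \cite[Lemma 8]{FK}, $\cA_y$ is then a simplex, and a coordinate of a vertex
can vanish only if $t$ is a fraction with denominator less than $n$. So $\cA_y\subset\cA^\reg$, which means type (i).
This proves the claim.

Next observe that
\begin{equation}\label{fsum}
f^-_l+f^+_l=\zeta_{l+k},\qquad f^-_{l+1}+f^+_l=\zeta_l .
\end{equation}
Hence a point of $\cA_y$ with $\zeta_l=0$ lies on the four facets belonging to $f^\pm_{l-k}$, $f^-_{l+1}$ and $f^+_l$.
The relative interiors of the faces of codimension one and two therefore lie in $\cA^\reg$.

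Let $\Sigma\subset P$ be the preimage of the union of the faces of codimension at least two, and put $P^1:=P\setminus\Sigma$.
Over an open face of codimension two the fibres have dimension at most $n-2$, and over the smaller faces at
most $n-1$. So the compact subanalytic set $\Sigma$ has dimension at most $2n-5$.
By duality, $H^j(P,P^1;\bZ)\simeq H_{2n-2-j}(\Sigma;\bZ)$ vanishes for $j=2$ and is free for $j=3$. Therefore
\begin{equation}\label{inj}
H^2(P;\bZ)\to H^2(P^1;\bZ)\ \text{ is injective with torsion-free cokernel.}
\end{equation}

\emph{Step 2: the toric part.} The manifold $P^1$ is the union of $P^+$ and the preimages $N_l^\pm$ of the open
facets. These are connected symplectic submanifolds of codimension two, fixed by the circles generated by the primitive
conormals $\rd f_l^\pm\in H_1(\bT;\bZ)$. With $M:=\{a\in\bZ^n\mid\sum a_l=0\}$, the Gysin sequence reads
\[
H^1(P^+;\bZ)=M\longrightarrow\bigoplus_{l,\pm}\bZ[N_l^\pm]\longrightarrow H^2(P^1;\bZ)\longrightarrow H^2(P^+;\bZ)=H^2(\bT;\bZ),
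\]
where the first map is $a\mapsto\sum\rd f_l^\pm(a)[N_l^\pm]$. The last map is zero. Indeed, a class in its image is
pulled back from the quotient of $\bT$ by each of the above circles. It is thus annihilated by contraction with
all $\rd f_l^\pm$, and these span by \eqref{fsum}. So $H^2(P^1;\bZ)=\bZ^{2n}/M$, which is torsion-free, again by \eqref{fsum}.

For real $m,d$ choose any $\zeta\in\bR^n$ with $\sum\zeta_l=m$, and define
\[
\langle m,d\rangle:=\sum_l(d-\zeta_l-\dots-\zeta_{l+k-1})[N_l^-]+\sum_l(\zeta_l+\dots+\zeta_{l+k}-d)[N_l^+]\in H^2(P^1;\bR).
\]
This is independent of $\zeta$. The coefficients of $[N_l^-]$ and $[N_l^+]$ add up to $\zeta_{l+k}$.
It follows that $\langle m,d\rangle$ is zero only for $m=d=0$, and is integral exactly when $m,d\in\bZ$.
As on any toric manifold \cite{G}, taking residues of a primitive of \eqref{darboux} along the $N_l^\pm$ gives
$[\omega]=\langle1,t\rangle$ on $P^1$.

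\emph{Step 3: the centre.} Let $z=e^{2\pi\ri/n}$. On $P^1$ the map $(A,B)\mapsto(zA,B)$ is the action of an element of
the connected group $\bT$. By \eqref{inj} it acts trivially on $H^2(P;\bZ)$. The duality map conjugates it into
\begin{equation}\label{cmap}
c\colon(A,B)\mapsto(A,zB),
\end{equation}
so $c$ acts trivially on $H^2(P;\bZ)$ as well. On the other hand, the symplectomorphism $c$ shifts the $\zeta_l$ cyclically, and so it shifts
the $[N_l^-]$ and the $[N_l^+]$ cyclically. The $c$-invariant part of $H^2(P^1;\bR)$ is thus spanned by $\sum_l[N_l^-]$ and
$\sum_l[N_l^+]$, and equals the plane of the classes $\langle m,d\rangle$.

Suppose that $t$ is irrational. Then $H^2(P;\bR)$ is a rational subspace of this plane containing $\langle1,t\rangle$, so it is the whole
plane. By \eqref{inj}, $\langle1,0\rangle$ and $\langle0,1\rangle$ form a basis of $H^2(P;\bZ)$.
A lattice has only countably many bases, so the same basis arises for two different irrational $t$ in the chamber.
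Comparison with \eqref{ThetaD} at these two values shows that this basis is $\Theta,D$.
\end{proof}

\begin{corollary}\label{nontoric}
In the type (ii) cases, $P$ is not homotopy equivalent to $\cp$ or to any other compact symplectic toric manifold.
\end{corollary}
\begin{proof}
The fixed points of the map $c$ \eqref{cmap} lie over the barycentre of $\cA$, where the fibre of $\hat\beta$ is a free $\bT$-orbit.
There $c$ is an affine map whose linear part $C$ permutes the entries of $\varrho\in\bT$ cyclically.
It has $|\det(1-C)|=n$ fixed points. As $c$ has finite order, its Lefschetz number is $n$.
If $P$ had the cohomology ring of a toric manifold, this ring would be generated by $H^2$. Then $c$ would act trivially on it,
and the Euler characteristic would be $n$. The Delzant polytope would have $n$ vertices and be a simplex,
contradicting $b_2(P)=2$.
\end{proof}

\subsection{Characteristic numbers}

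In this subsection $t$ is of either type. Introduce the linear forms
\begin{equation}
\ell_j(m,d):=jd-k_jm,\qquad\text{so that}\qquad \ell_j(1,t)=\{jt\}.
\end{equation}
Let $\nu=(\nu_1,\dots,\nu_r)$ be a partition of $n$, and put $\nu_I:=\sum_{i\in I}\nu_i$.
Call a set partition $\Pi$ of $\{1,\dots,r\}$ \emph{compatible} if $\sum_{I\in\Pi}k_{\nu_I}=k$, and define
\begin{equation}\label{q}
q_\nu(m,d):=\sum_{\Pi\text{ compatible}}(-m)^{|\Pi|-1}\prod_{I\in\Pi}\ell_{\nu_I}(m,d)^{|I|-1}.
\end{equation}
This is a form of degree $r-1$ with integer coefficients, and $q_\nu(0,1)=n^{r-1}$.

Let $Q(z)=1+Q_1z+Q_2z^2+\cdots$ have indeterminate coefficients, and let $W(z)=\sum_{j\geq1}a_jz^j$ solve $W=zQ(W)$.
Then $a_1=1$ and $\bZ[Q_1,Q_2,\dots]=\bZ[a_2,a_3,\dots]$. Define $\Phi_\nu$ to be the coefficient of
$a_{\nu_1}\cdots a_{\nu_r}$ in $\prod_iQ(\gamma_i)$. It is an integer polynomial in the Chern classes of $U$, and lies in $H^{2(n-r)}(P)$.
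We say that $\nu$ is \emph{odd} if all its parts are odd. Setting $a_2=a_4=\dots=0$ makes $Q$ even. Hence, by Lemma \ref{stable},
for odd $\nu$ the class $\Phi_\nu$ is a universal polynomial in the Pontryagin classes of $P$.

\begin{theorem}\label{numbers}
For every partition $\nu$ of $n$ into $r$ parts and every $x=m\Theta+dD$,
\begin{equation}\label{main}
\int_P\Phi_\nu\,x^{r-1}=\sigma\,\frac{n\,(r-1)!}{|\Aut\nu|}\,q_\nu(m,d),\qquad \sigma:=(-1)^{(k+1)(n-1)},
\end{equation}
where $|\Aut\nu|$ is the product of the factorials of the multiplicities of the parts.
\end{theorem}
\begin{proof}
Below, $C$ stands for various non-zero constants depending only on $n$.
The push-forward of Haar measure under $\mu$ has density $\rho=\sum_\chi\chi/\chi(1)$, summed over the irreducible characters
in the sense of distributions. It is smooth near $\mu_0(y)$. Witten's formula \cite{W}, in the form proved in \cite{AMW},
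says that for regular elements $g(u)$ near $\mu_0(y)$
\[
\operatorname{Vol}P(g(u))=C\,|\Delta(u)|\,\rho(g(u)),\qquad \Delta(u):=\prod_{1\leq i<j\leq n}\sin\pi(u_i-u_j).
\]
Weyl's character and dimension formulas give
\[
\Delta(u)\rho(g(u))=C\sum_N\frac{e^{2\pi\ri N\cdot u}}{\prod_iN_i\prod_{i<j}(N_i-N_j)},
\]
where $N\in\bZ^{n-1}$ runs over the vectors with distinct non-zero entries. The operator $\prod_{i<j<n}(\partial_i-\partial_j)$
turns this into $C\Psi(u)$, where
\begin{equation}\label{Psi}
\Psi(u_1,\dots,u_{n-1}):=\sum_N\prod_{i=1}^{n-1}\frac{e^{2\pi\ri N_iu_i}}{2\pi\ri N_i}.
\end{equation}

Take $u_i=t+v_i$ as in \eqref{DH}. The sign of $\Delta(u)$ is then $(-1)^{k(n-1)}$, and the volume is the integral of
$\exp([\omega]+\sum v_i\gamma_i)$ over the flag bundle. On this integral the same operator inserts
$\prod_{i<j}(\gamma_i-\gamma_j)$, after which integration over the fibre is symmetrization. We obtain
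\[
\sum_{w\in S_{n-1}}\int_P\exp\Bigl([\omega]+\sum_{i=1}^{n-1}v_{w(i)}\gamma_i\Bigr)=C(-1)^{k(n-1)}\,\Psi(t+v_1,\dots,t+v_{n-1}).
\]
Both sides are smooth and symmetric near $v=0$, so this holds for all small $v$.
Now introduce one more variable $v_n$, put $\gamma_n:=0$, and sum over the $n$ ways of omitting one of $v_1,\dots,v_n$.
Lemma \ref{fourier} in Appendix A evaluates the right-hand side, and yields
\[
\sum_{w\in S_n}\int_P\exp\Bigl([\omega]+\sum_{i=1}^{n}v_{w(i)}\gamma_i\Bigr)
=C(-1)^{k(n-1)}\sum_\Pi(-1)^{|\Pi|-1}\prod_{I\in\Pi}\Bigl(\ell_{|I|}+\sum_{i\in I}v_i\Bigr)^{|I|-1}.
\]
Here $\ell_j$ stands for $\ell_j(1,t)$, and $\Pi$ runs over the set partitions of $\{1,\dots,n\}$ with $\sum_Ik_{|I|}=k$.
Applying $\prod_iQ(\partial/\partial v_i)$ at $v=0$ gives
\begin{equation}\label{genus}
\int_Pe^{[\omega]}\prod_iQ(\gamma_i)=\frac{\sigma}{(n-1)!}\sum_\Pi(-1)^{|\Pi|-1}\prod_{I\in\Pi}(|I|-1)!\,
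[s^{|I|-1}]\,Q(s)^{|I|}e^{\ell_{|I|}s},
\end{equation}
where $[s^j]$ extracts a coefficient. The constant was fixed by taking $Q=1$ and $t\to0$. In this limit the left-hand side
is $(1-nt)^{n-1}/(n-1)!\to1/(n-1)!$, and on the right only the partition into singletons survives.

By the exponential formula, \eqref{genus} equals
\[
-\sigma n\,[z^nw^k]\exp\Bigl(-\sum_{j\geq1}z^jw^{k_j}\,\frac1j[s^{j-1}]Q(s)^je^{\ell_js}\Bigr).
\]
Lagrange inversion gives
\[
\frac1j[s^{j-1}]Q(s)^je^{\ell s}=[z^j]\frac{e^{\ell W(z)}-1}{\ell}
=\sum_{p\geq1}\frac{\ell^{p-1}}{p!}\sum_{j_1+\dots+j_p=j}a_{j_1}\cdots a_{j_p}.
\]
Using the exponential formula once more, the coefficient of $a_{\nu_1}\cdots a_{\nu_r}$ in \eqref{genus} is
$\sigma n\,q_\nu(1,t)/|\Aut\nu|$. This proves \eqref{main} for $(m,d)=(1,t)$ with any $t$ in the chamber.
Both sides of \eqref{main} are forms of degree $r-1$, so they agree everywhere.
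\end{proof}

\begin{remark}
For $(n-1)/n<t<1$ only the one-block partition is compatible, and \eqref{genus} becomes the familiar expression
$[s^{n-1}]Q(s)^ne^{\{nt\}s}$ for $\cp$. This confirms the normalization in \eqref{DH}.
In the first type (ii) case, $n=4$ and $1/3<t<1/2$, we find
\[
\int_Px^3=(2d-m)^2(16d-5m),\qquad\int_Pp_1\,x=8(2d-m).
\]
These are the numbers of the blow-up of $\bC P^3$ along an elliptic quartic curve, with hyperplane class $(3,1)$
and exceptional divisor $(4,1)$.
\end{remark}

\section{Classification of the reduced phase spaces}

The forms $q_\nu$ are governed by the set
\begin{equation}
S:=\{1\leq j\leq n-1\mid k_j+k_{n-j}=k\}=\{1\leq j\leq n-1\mid\{jt\}<\{nt\}\}.
\end{equation}
We say that two numbers in $\{1,\dots,n-1\}$ have the same \emph{colour} if both or neither belong to $S$.
The set $S$ is symmetric under $j\mapsto n-j$, and the reflection replaces it by its complement.
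Since $k_i+k_j\leq k_{i+j}$, every block $I$ of a compatible partition satisfies $\nu_I\in S\cup\{n\}$.
In particular,
\begin{equation}\label{two}
q_{(j,n-j)}=\ell_n-m\quad\text{if }j\in S,\qquad q_{(j,n-j)}=\ell_n\quad\text{if }j\notin S.
\end{equation}

Recall a standard property of Farey sequences. If the neighbours of $t$ in the sequence of order $N$ have
denominators $j_-$ on the left and $j_+$ on the right, then $\{j_-t\}$ is the least and $\{j_+t\}$ is the greatest of
$\{t\},\dots,\{Nt\}$. For $N=n$ and $t$ of type (ii) we have $j_\pm<n$, so $j_-\in S$ and $j_+\notin S$.
Thus \emph{both colours occur in the type (ii) cases}.

The first lemma shows that the Pontryagin classes recognize $\pm D$.

\begin{lemma}\label{rigid}
Let $t$ be of type (ii), and let $x=(m,d)$ be a primitive integral class such that $q_\nu(x)=n^{r-1}$
for every odd partition $\nu$ of $n$, where $r$ is the number of parts. Then $x=\pm D$.
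\end{lemma}
\begin{proof}
The hypothesis says that $\int\Phi_\nu x^{r-1}=\int\Phi_\nu D^{r-1}$ for odd $\nu$. So we are free to apply the reflection,
replacing $x$ by $-x$. We have to show that $m=0$.

\emph{Case 1: $n$ is even.} If both colours occur among the odd $j$, then \eqref{two} gives $m=0$.
Otherwise we may assume that $S$ consists of even numbers, and \eqref{two} gives $\ell_n(x)=n$.
Let $s:=\min S$ and $\nu:=(1,1,s-1,n-s-1)$. A compatible partition has one block or consists of two pairs, and
\[
q_\nu=\ell_n^3-\kappa\,m\,\ell_s\,\ell_{n-s},\qquad\text{with $\kappa=3$ if $s=2$ and $\kappa=2$ otherwise.}
\]
Hence $m\,\ell_s(x)\,\ell_{n-s}(x)=0$. If $\ell_j(x)=0$ for some $0<j<n$, then $(j,k_j)$ is an integer multiple of $x$. This gives
$|\ell_n(x)|\leq|nk_j-kj|=|j\{nt\}-n\{jt\}|<n$, a contradiction. So $m=0$.

\emph{Case 2: $n=5$.} We may assume that $1/4<t<1/3$. Then $\ell_4=4d-m$, $\ell_5=5d-m$ and
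\[
q_{(3,1,1)}=\ell_5^2-2m\ell_4,\qquad q_{(1^5)}=\ell_5^4-5m\ell_4^3,\qquad
q_{(1^5)}-q_{(3,1,1)}^2=m(4d-m)(m-2d)(3m-10d).
\]
The last form vanishes at $x$. If $m\neq0$, then $\pm x$ is $(4,1)$, $(2,1)$ or $(10,3)$.
At these points $q_{(3,1,1)}$ equals $1$, $1$ and $-15$, instead of $25$.

\emph{Case 3: $n\geq7$ is odd.} Suppose that $m\neq0$. We first show that $n$ divides $m$.
For a prime $p\mid n$ take the odd partition $\nu=(n/p,\dots,n/p)$. By \eqref{q}, $q_\nu(m,d)=R(m,nd/p)$ for a form
$R(m,d')$ of degree $p-1$ with integer coefficients. The cyclic group of order $p$ acts on the compatible partitions
without changing their contributions to $R$. It can fix only the one-block partition and the partition into singletons.
The latter is compatible exactly when $p\mid k$, because $k_{n/p}=\lfloor k/p\rfloor$.
Modulo $p$, the form $R$ is therefore $(km)^{p-1}$ if $p\nmid k$, and $(km)^{p-1}+m^{p-1}$ if $p\mid k$. In both cases
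\[
R(m,d')\equiv m^{p-1}\pmod p .
\]
Let $p^e$ be the exact power of $p$ dividing $m$. If $p^{e+1}\mid n$, then
$q_\nu(x)=p^{e(p-1)}R(m/p^e,nd/p^{e+1})$ is exactly divisible by $p^{e(p-1)}$, and cannot equal $n^{p-1}$.
Hence $n\mid m$.

Now let $\nu$ run over the odd partitions with three parts. By \eqref{q},
\[
q_\nu=\ell_n^2-m\,(c_\nu d+c'_\nu m),\qquad c_\nu:=\sum_{i:\,\nu_i\in S}(n-\nu_i),\qquad c'_\nu\in\bZ .
\]
So $c_\nu d+c'_\nu m$ is independent of $\nu$. As $\gcd(m,d)=1$, all $c_\nu$ are congruent modulo $m$.
They are even, and hence they are congruent modulo $2n$. If the three parts have the same colour, then $c_\nu$ is $0$ or $2n$.
Otherwise $c_\nu=n\pm l$, where $l\leq n-2$ is the part whose colour differs from that of the other two.

By the symmetry of $S$, some odd $j\leq n-2$ has a colour different from that of $1$. So $(1,j,n-1-j)$ is of the second kind.
It follows that all $\nu$ are of the second kind, with one and the same $l$. But $(1,1,n-2)$ requires $l=n-2$,
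while $(1,3,n-4)$ requires $l\in\{1,3,n-4\}$. This is impossible for $n\geq7$.
\end{proof}

Once $D$ is known, the chamber can be recovered from the form $\int_Px^{n-1}=\sigma q_{(1^n)}(x)$.
Let $\tau(t)$ be the mean of the $n-1$ complex roots of the polynomial $d\mapsto q_{(1^n)}(1,d)$.

\begin{lemma}\label{mean}
For $t$ of type (ii) one has $0<\tau(t)<1$ and $\tau(1-t)=1-\tau(t)$. Different type (ii) chambers give different values of $\tau$.
\end{lemma}
\begin{proof}
Put $w_j:=\binom njj^{j-1}(n-j)^{n-j-1}>0$. Abel's identity gives $\sum_{j=1}^{n-1}w_j=2(n-1)n^{n-2}$.
Only partitions with at most two blocks contribute to the two leading coefficients in \eqref{q}, and
\[
q_{(1^n)}(1,d)=n^{n-1}d^{n-1}-\Bigl((n-1)n^{n-2}k+\tfrac12\sum_{j\in S}w_j\Bigr)d^{n-2}+\cdots .
\]
Therefore
\[
n\,\tau(t)=k+\frac{\sum_{j\in S}w_j}{\sum_{j=1}^{n-1}w_j},
\]
and the fraction lies strictly between $0$ and $1$. This proves the first two claims.
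Suppose that $t\leq t'$ and $\tau(t)=\tau(t')$, and use primes for the data of $t'$. Then $k=k'$.
As $k_j\leq k_j'$, we get $S\subset S'$, and hence $S=S'$. Since $k_j+k_{n-j}\in\{k-1,k\}$, this means that
$k_j+k_{n-j}=k'_j+k'_{n-j}$ for all $j$. So $k_j=k_j'$ for all $j$.
\end{proof}

For homotopy equivalences we shall have access only to the colouring. It turns out to carry almost the same information.

\begin{lemma}\label{colour}
Let $t$ be of type (ii) with $1\notin S$, and put $h:=\min S$. Then $\gcd(k_h,h)=1$, and the chamber is determined by $S$ and $k_h$.
Moreover, $k_h$ is determined by $S$ unless
\begin{equation}\label{exc}
n=gh,\qquad S=\{h,2h,\dots,(g-1)h\},\qquad k_{ih}=ik_h\quad(1\leq i\leq g)
\end{equation}
for some integer $g\geq2$.
\end{lemma}
\begin{proof}
We have $\{ht\}<\{nt\}<\{it\}$ for $1\leq i<h$. Let $u<h$ be the index for which $\{ut\}$ is largest. Then the neighbours of $t$
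in the Farey sequence of order $h$ are $k_h/h$ and $(k_u+1)/u$, so that
\begin{equation}\label{unimod}
h(k_u+1)-uk_h=1 .
\end{equation}
In particular, $k_h$ is prime to $h$ and determines $k_1,\dots,k_h$. Let $h<j<n$. If $j\in S$, then $\{jt\}<\{t\}$ and $k_j=k_{j-1}+1$.
If $j\notin S$, then $\{jt\}>\{ht\}$ and $k_j=k_{j-h}+k_h$. Finally, $k_n=k_h+k_{n-h}$. This proves the first claim.

Put $\varepsilon:=\{ht\}$ and $\delta:=1-\{ut\}$. Then $\varepsilon+\delta=\{(h-u)t\}>\{nt\}$. By \eqref{unimod}, for $j\in S\cup\{n\}$ we can write
\[
(j,\{jt\})=a\,(h,\varepsilon)+b\,(u,-\delta),\qquad a,b\in\bZ .
\]
If $b<0$, then $a\geq1$ and $\{jt\}\geq\varepsilon+\delta$, which is impossible. If $b=0$ for all such $j$, then $n=gh$ and $\{nt\}=g\varepsilon$,
which gives \eqref{exc}. Otherwise, let $a_1$ be the least integer with $a_1\varepsilon>\delta$, and put $j_1:=a_1h+u$.
Every $j$ with $b\geq1$ has $a\geq a_1$, and so $j\geq j_1$. Also $\{j_1t\}=a_1\varepsilon-\delta\leq\varepsilon$, so $j_1\in S\cup\{n\}$.
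Thus $j_1$ is the least element of $S\cup\{n\}$ not divisible by $h$. Hence $S$ determines $u$, and then \eqref{unimod} and
$0\leq k_h<h$ determine $k_h$.
\end{proof}

We can now prove the main results. Primes refer to a second coupling $y'=\pi t'$, for the same $n$.

\begin{theorem}\label{homeo}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $P_y$ and $P_{y'}$ are homeomorphic.
\item[(b)] $P_y$ and $P_{y'}$ are diffeomorphic.
\item[(c)] Both couplings are of type (i), or one of $t'$ and $1-t'$ lies in the chamber of $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw in \eqref{typei} and Section 2.1 that (c) implies (b), and (b) trivially implies (a).
Let $f\colon P_y\to P_{y'}$ be a homeomorphism, and let $\psi:=f^*$ on $H^2$.
By Proposition \ref{H2} the couplings have the same type, and we may assume that it is type (ii).
Homeomorphisms preserve rational Pontryagin classes \cite{No}. Hence Theorem \ref{numbers} gives
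\begin{equation}\label{compare}
q_\nu\circ\psi=\epsilon\,q'_\nu\quad\text{for all odd }\nu,\qquad\epsilon:=\sigma\sigma'\deg f=\pm1.
\end{equation}
If $n$ is odd, then $\nu=(n)$ shows that $\epsilon=1$. If $n$ is even, then all forms in \eqref{compare} have odd degree.
In both cases $x=\epsilon\psi(D')$ satisfies the hypothesis of Lemma \ref{rigid}, so $\psi(D')=\pm D$. By Proposition \ref{H2},
\begin{equation}\label{triangular}
\psi(m,d)=(\epsilon_1m,\ \epsilon_2d+bm),\qquad\epsilon_1,\epsilon_2=\pm1,\quad b\in\bZ .
\end{equation}
Now \eqref{compare} for $\nu=(1^n)$ shows that $\tau(t)\in\pm\tau(t')+\bZ$. By Lemma \ref{mean}, $\tau(t)$ equals $\tau(t')$ or $\tau(1-t')$,
and (c) follows.
\end{proof}

Let $\varphi$ be Euler's function. There are $\sum_{j\leq n}\varphi(j)$ chambers, of which $2\varphi(n)$ are of type (i), and the
reflection fixes none of them. So the number of different manifolds among the $P_y$ is exactly
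\begin{equation}
1+\frac12\sum_{j=1}^n\varphi(j)-\varphi(n)\ \sim\ \frac{3n^2}{2\pi^2}.
\end{equation}
For $n=2,\dots,7$ it equals $1,1,2,2,5,4$.

\begin{theorem}\label{symp}
The spaces $(P_y,\omega_\red^\lambda)$ and $(P_{y'},\omega_\red^{\lambda'})$ are symplectomorphic precisely in the following cases.
\begin{enumerate}
\item[(a)] Both couplings are of type (i) and $\lambda|ny-p\pi|=\lambda'|ny'-p'\pi|$, in the notation of \eqref{typei}.
\item[(b)] Both couplings are of type (ii), $\lambda'=\lambda$ and $y'\in\{y,\pi-y\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The types must agree, and (a) follows from \eqref{typei} by comparing volumes. In the type (ii) case a symplectomorphism
acts on $H^2$ by \eqref{triangular} and sends $\lambda'(1,t')$ to $\lambda(1,t)$. Hence $\lambda=\lambda'$ and $t=\epsilon_2t'+b$, that is,
$t'\in\{t,1-t\}$. The converse is \eqref{refl}.
\end{proof}

\begin{theorem}\label{homotopy}
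For odd $n$, the statements of Theorem \ref{homeo} hold if and only if $P_y$ and $P_{y'}$ are homotopy equivalent.
\end{theorem}
\begin{proof}
Let a homotopy equivalence induce $\psi$ on $H^2$. As before, we may assume that both couplings are of type (ii).
After reflections we may also assume that $1\notin S$ and $1\notin S'$.
By Lemma \ref{stable}, the reduction of any $\Phi_\nu$ modulo $2$ is a universal polynomial in the Stiefel--Whitney classes of $P$,
and these are homotopy invariants \cite{MiS}. For $\nu=(j,n-j)$ the factor in front of $q_\nu$ in \eqref{main} is the odd number $n$. Therefore
\[
q_{(j,n-j)}\circ\psi\equiv q'_{(j,n-j)}\pmod2,\qquad j=1,\dots,n-1.
\]
The two linear forms in \eqref{two} are different modulo $2$. So two numbers have the same colour for $t$ exactly when they
do for $t'$, and hence $S=S'$. By Lemma \ref{colour} the chambers coincide, except possibly in the case \eqref{exc}.
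In that case we use that $q_{(1^n)}\circ\psi=\pm q'_{(1^n)}$, since $\psi$ comes from a ring isomorphism.
Lemma \ref{boundary} in Appendix B then gives $k_h=k_h'$, and Lemma \ref{colour} applies again.
\end{proof}

\section{On the Hamiltonians in the type (i) cases}

In the type (i) cases different couplings give the same symplectic manifold when $\lambda$ is adjusted.
It was argued in \cite{FK} that the systems should nevertheless be inequivalent, but the existence of a general
symplectomorphism relating the Hamiltonians was left open. The next theorem settles this for all couplings.

\begin{theorem}\label{ham}
A symplectomorphism $f\colon(P_y,\omega_\red^\lambda)\to(P_{y'},\omega_\red^{\lambda'})$ with $H_{y'}\circ f=H_y$ exists if and only if
$\lambda'=\lambda$ and $y'\in\{y,\pi-y\}$.
\end{theorem}
\begin{proof}
In view of \eqref{refl} and Theorem \ref{symp}, it remains to prove necessity when both couplings are of type (i).
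Then $\lambda\hat\alpha$ is a toric moment map, and $\cA_y$ is the simplex bounded by the hyperplanes
$\xi_l+\dots+\xi_{l+p-1}=y$ \cite{FK}. The eigenvalues of $A$ are $e^{2\ri\vartheta_j(\hat\alpha)}$, where the $\vartheta_j$ are affine functions on the
hyperplane spanned by $\cA$, independent of $y$. The only linear relation between their differentials is $\sum_j\rd\vartheta_j=0$. We have
\[
H_y=F\circ\hat\alpha,\qquad F:=\sum_{j=1}^n\cos2\vartheta_j .
\]
For $n\geq3$ the $2n$ covectors $\pm\rd\vartheta_j$ are distinct, so the functions $e^{\pm2\ri\vartheta_j}$ are linearly independent.
For $n=2$ we have $F=2\cos2\vartheta_1$. In both cases no non-zero constant vector field annihilates $F$.
The resonant values of $\hat\alpha$ thus lie in a countable union of proper analytic subsets. Over all other interior points of $\cA_y$,
the orbits of $H_y$ are dense in the fibre.

The map $\hat\alpha'\circ f$ is constant along these orbits. By continuity it is constant on every fibre over the interior, and so
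$\hat\alpha'\circ f=L\circ\hat\alpha$ there, with a smooth map $L$. The components of $\lambda'\hat\alpha'\circ f$ generate $2\pi$-periodic flows.
Hence the Jacobian matrix of $(\lambda'/\lambda)L$ is integral, and therefore constant. So $L$ is an affine bijection from $\cA_y$ onto $\cA_{y'}$,
and $F\circ L=F$ identically.

Comparing exponentials gives $e^{2\ri\vartheta_j\circ L}=e^{2\ri\epsilon_j\vartheta_{w(j)}}$ with signs $\epsilon_j$ and a permutation $w$.
The relation $\sum\rd\vartheta_j=0$ forces the signs to be equal. Consequently $L$ preserves both the Euclidean volume and the function
$|\sum_je^{2\ri\vartheta_j}|$. The symplectic volume of $P_y$ is a fixed multiple of $\lambda^{n-1}\operatorname{vol}(\cA_y)$, so $\lambda=\lambda'$.
Theorem \ref{symp}(a) now gives $|\sin ny|=|\sin ny'|\neq0$.

At a vertex of $\cA_y$, all but one of the $n$ equations $\xi_l+\dots+\xi_{l+p-1}=y$ hold. As $\gcd(p,n)=1$, the eigenvalues then form a
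geometric progression with ratio $e^{2\ri y}$, and $|\sum_je^{2\ri\vartheta_j}|=|\sin ny|/\sin y$.
Since $L$ maps vertices to vertices, $\sin y=\sin y'$.
\end{proof}

\section{Conclusion}

We have classified the reduced phase spaces for all generic couplings, up to homeomorphism, diffeomorphism and symplectomorphism.
The type (i) chambers all give $\cp$. Apart from the reflection, every type (ii) chamber gives a different manifold, none of them toric,
and the symplectic structure remembers the coupling itself. As Hamiltonian systems, the compact forms are
pairwise inequivalent for $0<y<\pi/2$.

One natural question is only partly answered. For even $n$ we have not proved that homotopy equivalent type (ii) spaces are diffeomorphic.
The proof of Theorem \ref{homotopy} breaks down because the numbers \eqref{main} for odd two-part partitions carry the factor $n$ or $n/2$,
and these partitions see only the colours of the odd numbers. It would also be interesting to know whether a type (ii) space admits any
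Hamiltonian circle action.

\appendix

\section{Summation of a Fourier series}

The series $\Psi$ \eqref{Psi} is a multiple Bernoulli series, for which general residue formulas are available \cite{BBV}.
We need a different expression, with few terms. The auxiliary parameter $s$ below plays the same role as
the twist in the determinantal formulas for interlacing points on a circle \cite{MOW,J}.

\begin{applemma}\label{fourier}
For $u\in\bR^n$ put $u_I:=\sum_{i\in I}u_i$. On the open set where $u_I\notin\bZ$ for all non-empty $I$,
\begin{equation}\label{Aeq}
\sum_{j=1}^n\Psi(u_1,\dots,\widehat{u_j},\dots,u_n)=\sum_\Pi\prod_{I\in\Pi}\bigl(-\{u_I\}\bigr)^{|I|-1},
\end{equation}
where the hat means omission and $\Pi$ runs over the set partitions of $\{1,\dots,n\}$ with $\sum_{I\in\Pi}\{u_I\}<1$.
\end{applemma}
\begin{proof}
Consider the distribution
\[
E(s):=\sum_N\prod_{i=1}^n\frac{e^{2\pi\ri N_iu_i}}{2\pi\ri N_i+s},
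\]
summed over the $N\in\bZ^n$ with distinct entries. It is meromorphic in $s$. At most one denominator in each term can vanish,
so its poles are simple. Its residue at $s=0$ is the left-hand side of \eqref{Aeq}.

M\"obius inversion on the lattice of set partitions gives
\[
E(s)=\sum_{\text{all }\Pi}\ \prod_{I\in\Pi}(-1)^{|I|-1}(|I|-1)!\sum_{N\in\bZ}\frac{e^{2\pi\ri Nu_I}}{(2\pi\ri N+s)^{|I|}} .
\]
For $\Re s>0$, the series $(j-1)!\sum_Ne^{2\pi\ri Nx}(2\pi\ri N+s)^{-j}$ is the Fourier series of the function
$\sum_{l\geq0}(\{x\}+l)^{j-1}e^{-s(\{x\}+l)}$. With $w:=e^{-s}$ and $\theta:=\{u_1+\dots+u_n\}$, we obtain
\[
e^{s\theta}E(s)=\sum_{\text{all }\Pi}w^{n_\Pi}\prod_{I\in\Pi}(-1)^{|I|-1}\sum_{l\geq0}(\{u_I\}+l)^{|I|-1}w^l,
\qquad n_\Pi:=\sum_{I\in\Pi}\{u_I\}-\theta .
\]
Here $n_\Pi$ is an integer between $0$ and $|\Pi|-1$. Each series in $l$ is a rational function of $w$ that vanishes at infinity and has its
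only pole at $w=1$. The whole sum therefore has these two properties as well, and we know that its pole is simple.
So it equals $c/(1-w)$, where $c$ is independent of $w$. The residue at $s=0$ is $c$, and setting $w=0$ shows that $c$ is the
right-hand side of \eqref{Aeq}.
\end{proof}

\section{The exceptional colourings}

\begin{applemma}\label{boundary}
Let $n$ be odd, and let $t$ and $t'$ satisfy the hypotheses of Lemma \ref{colour} and \eqref{exc} with the same $h$.
If $q_{(1^n)}\circ\psi=\pm q'_{(1^n)}$ for some $\psi\in\mathrm{GL}(2,\bZ)$, then $k_h=k'_h$.
\end{applemma}
\begin{proof}
Both $g$ and $h$ are odd and at least $3$. The linear form $\ell:=\ell_h=hd-k_hm$ is primitive, and $\ell_{ih}=i\ell$.
The compatible partitions for $\nu=(1^n)$ are those whose block sizes are all divisible by $h$. By the exponential formula,
$q_{(1^n)}=\ell^{n-1}R(m/\ell)$, where $R(w)$ is a constant multiple of
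\[
\frac1w[z^g]e^{-wC(z)},\qquad C(z):=\sum_{i\geq1}c_iz^i,\qquad c_i:=\frac{i^{hi-1}(h!)^i}{(hi)!}.
\]
The polynomial $R$ has degree $g-1$ and is the same for $t$ and $t'$.

The factor $\ell$ of $q_{(1^n)}$ has multiplicity $n-g>g-1$. Hence $\ell\circ\psi=\pm\ell'$, and after replacing $\psi$ by $-\psi$ we may take the plus sign.
The pairs of forms $m,\ell$ and $m,\ell'$ both have determinant $h$. Therefore $m\circ\psi=\pm m+b\ell'$, and $b$ is an integer since $\ell'$ is primitive.
It follows that the roots of $R$, with multiplicities, are invariant under $w\mapsto\pm w+b$.
With the plus sign we get $b=0$. Then $\ell'+k_hm=(\ell+k_hm)\circ\psi$ is divisible by $h$, which gives $k_h=k_h'$.

It remains to exclude a symmetry $w\mapsto b-w$ with $b\in\bZ$. Write $\log(z/C^{-1}(z))=\sum_{i\geq1}\kappa_iz^i$, where $C^{-1}$ is the
compositional inverse. Expansion gives
\[
\kappa_1=c_2=2^{2h-1}\Big/\binom{2h}h,\qquad\kappa_3=c_4-4c_2c_3+\tfrac{10}3c_2^3 .
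\]
By Lagrange inversion, $R(w)$ is proportional to $[z^{g-1}]\exp(-wz+g\sum_i\kappa_iz^i)$. So $R(g\kappa_1-w)$ is proportional to
\[
\frac{w^{g-1}}{(g-1)!}+g\kappa_2\frac{w^{g-3}}{(g-3)!}+g\kappa_3\frac{w^{g-4}}{(g-4)!}+\cdots,
\]
with the negative powers omitted. The symmetry therefore requires $b=2g\kappa_1$, and also $\kappa_3=0$ if $g\geq5$.

For $g=3$, the number $b=3\cdot4^h/\binom{2h}h$ is not an integer, because a prime between $h$ and $2h$ is at least $5$ and divides the denominator.
For $g\geq5$, choose a prime between $3h$ and $4h$. For $h=3,5,7$ take $11,17,23$. For $h\geq9$ use the fact that there is a prime between
$x$ and $6x/5$ whenever $x\geq25$ \cite{Na}. This prime divides the denominator of $c_4$ but not those of $c_2$, $c_3$ and $10/3$. Hence $\kappa_3\neq0$.
\end{proof}

\end{document}
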